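# Testing systematic treatment effect variation in completely randomized experiments with arbitrarily many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analysts of a randomized experiment often ask whether covariates explain any of the variation in treatment effects. We study this question in the randomization-based framework, where covariates and potential outcomes are fixed and only the assignment is random. The existing omnibus test in this framework is justified for a fixed number $p$ of covariates. We show that, when $p$ is proportional to the sample size $n$, it can reject with probability tending to one although no unit has any effect. We propose a test that is asymptotically valid for any $p<n$ under a single Lindeberg-type condition. It allows unequal arms, arbitrary idiosyncratic effects and leverage scores that do not vanish, and it does not require a normal limit. We also determine the detection boundary. For outcomes in $[0,1]$ and every covariate matrix, the smallest explained sum of squares that any design and any test can detect is $p+O(\sqrt p)$. This is much larger than the order $\sqrt p$ familiar from Gaussian regression.

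## 1. Introduction

Since Neyman (1923), the random assignment of treatments has served as a basis for inference that needs no outcome model and no superpopulation. Most of this theory concerns averages. Practitioners also want to know whether the effect changes with age, site or baseline severity. Ding, Feller and Miratrix (2019) made this question precise for a finite population. They split the individual effects into a *systematic* part, their projection on the covariates, and an *idiosyncratic* remainder. They then gave an omnibus test of the hypothesis that the systematic part is constant.

Their theory keeps the number $p$ of covariates fixed. Yet an omnibus test is most useful when $p$ is large, as with many sites, many subgroups or a rich basis expansion. Randomization-based theory for growing $p$ is available for the average effect (Lei and Ding, 2021; Lu, Yang and Wang, 2023). To our knowledge, it has remained open whether systematic variation can be tested validly in this regime, and how large it must be to be detected. This paper answers both questions.

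We use the following notation. The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_F$ denote the Euclidean, operator and Frobenius norms. The vector of ones is $\mathbf 1$, the $i$th coordinate vector is $e_i$, and $P=I-\mathbf 1\mathbf 1^\top/n$. For a vector $v$, $\operatorname{diag}(v)$ is the diagonal matrix with entries $v_i$. Throughout, $g\sim N(0,I_n)$ is independent of the assignment. Limits are taken along an arbitrary sequence of finite populations with $n\to\infty$.

### 1.1 Framework, literature review and overview of contributions

Unit $i\in\{1,\dots,n\}$ has a fixed covariate vector $X_i$, fixed potential outcomes $Y_i(1),Y_i(0)$, and effect $\tau_i=Y_i(1)-Y_i(0)$. The assignment $Z\in\{0,1\}^n$ is uniform among vectors with $n_1$ ones. Put $n_0=n-n_1$ and $r_z=n_z/n$. We observe $Y_i=Y_i(Z_i)$. We write $\bar Y(z)$ for the population mean of the $Y_i(z)$ and $\bar Y_z$ for the observed mean in arm $z$.

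Let $H$ be the orthogonal projection on the span of the centred covariates, and let $p\ge1$ be its rank. The explained sum of squares of the effects is
$$\theta=\tau^\top H\tau ,$$
and the null hypothesis of no systematic variation is $\theta=0$. This null leaves the average effect and the idiosyncratic effects unrestricted. Our arguments use only that $H$ is an orthogonal projection with $H\mathbf 1=0$. They therefore also apply to testing one group of covariates after partialling out another.

Ding, Feller and Miratrix (2019, Sections 3.1 and 3.3) estimate the regression coefficients of $\tau$ using the known covariate Gram matrix. They pair this estimator with a Neyman-type covariance estimator and compare the Wald statistic of the slopes with $\chi^2_p$. We call this the randomization-based Wald test. It does not extend to large $p$.

**Proposition 1.** *There is a sequence of populations with $Y_i(1)=Y_i(0)\in\{-1,1\}$, $r_1\to1/3$ and $p/n\to1/2$ along which the randomization-based Wald test, at any fixed level, rejects with probability tending to one.*

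Other randomization-based work addresses different questions. Ding, Feller and Miratrix (2016) test whether the effects are exactly constant or exactly linear in covariates. Wu and Ding (2021) and Cohen and Fogarty (2022) test a fixed number of restrictions on average effects. Shi and Ding (2022) let the number of treatment arms grow. Sudijono, Dobriban and Tchetgen Tchetgen (2026) give minimax theory for the average effect. Tests of heterogeneity under random sampling include those of Crump et al. (2008) and Lapenta, Strittmatter and Vergara Merino (2026). Their hypotheses concern a superpopulation regression function.

Several of our tools are known. Deleting the diagonal of a quadratic form is standard with independent observations (Chen and Qin, 2010; Zhong and Chen, 2011; Kline, Saggio and Sølvsten, 2020; Anatolyev and Sølvsten, 2023). So is calibrating such a form with random multipliers (Dehling and Mikosch, 1994; Wang and Xu, 2022). To pass from complete randomization to independent assignment we use the coupling of Hájek (1960). Lu, Yang and Wang (2023) extended that coupling to quadratic forms, and Appendix C proves the version we need.

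The new difficulty is that the null hypothesis determines neither the mean nor the spread of our statistic. Both depend on the products $Y_i(1)Y_i(0)$, which are never observed. We prove that the unknown shift of the mean always compensates for the unknown change in distribution.

Section 2 constructs the test and proves its validity. Section 3 gives its power and the detection boundary. Section 4 discusses the assumptions, and Section 5 concludes. All proofs are in the appendices.

## 2. A test with arbitrarily many covariates

Define the pseudo-effects
$$W_i=\frac{Z_i(Y_i-\bar Y_1)}{r_1}-\frac{(1-Z_i)(Y_i-\bar Y_0)}{r_0}.$$
Let $B$ be $H$ with its diagonal set to zero, and write $B_v=\operatorname{diag}(v)\,B\operatorname{diag}(v)$ for a vector $v$. The statistic, its multiplier version and the $p$-value are
$$T=\sum_{i\ne j}H_{ij}W_iW_j,\qquad G^*=g^\top B_Wg,\qquad \hat\alpha=\mathbb P(G^*\ge T\mid Z).$$
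The test rejects when $\hat\alpha\le\alpha$. It has no tuning parameter and inverts no estimated covariance matrix.

To state its properties, put $y_i(z)=Y_i(z)-\bar Y(z)$ and
$$t_i=y_i(1)-y_i(0),\qquad u_i=\frac{y_i(1)}{r_1}+\frac{y_i(0)}{r_0},\qquad a_i=\sqrt{r_1r_0}\,u_i .$$
Define $w_i\ge0$ by
$$w_i^2=\frac{y_i(1)^2}{r_1}+\frac{y_i(0)^2}{r_0}=t_i^2+a_i^2 .$$
Up to the error in the arm means, $W_i$ has mean $t_i$, variance $a_i^2$ and second moment $w_i^2$. The analysis involves four quantities:
$$D=\sum_iH_{ii}t_i^2,\qquad \sigma^2=2\sum_{i\ne j}H_{ij}^2w_i^2w_j^2,$$
$$\omega=\|\operatorname{diag}(w)H\operatorname{diag}(w)\|_2,\qquad \kappa=\max\Big\{\max_iH_{ii}w_i^2,\ \frac p{n^2}\sum_iw_i^2\Big\}.$$

**Assumption 1.** For some constant $r_*>0$, $\min(r_1,r_0)\ge r_*$.

**Assumption 2.** $\sigma>0$ and $\kappa/\sigma\to0$.

Assumption 2 prevents a single unit from dominating the statistic. Section 4 shows that it is mild.

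**Theorem 1.** *Let Assumptions 1 and 2 hold and let $\theta=0$. For every $\alpha\in(0,1)$,*
$$\limsup_{n\to\infty}\mathbb P(\hat\alpha\le\alpha)\le\alpha .$$
*If also $D=o(\sigma)$ and $\|B_a\mathbf 1\|=o(\sigma\sqrt n)$, then $\mathbb P(\hat\alpha\le\alpha)\to\alpha$.*

The theorem places no separate condition on $p/n$ or on the largest leverage score. It covers weighted chi-square limits, normal limits and their convolutions. A constant effect gives $D=0$, and $\max_iw_i^2=o(\sigma)$ implies the condition on $B_a\mathbf 1$. In particular, the test has asymptotic size exactly $\alpha$ in the example of Proposition 1.

The reason for validity is as follows. Under the null, $T$ behaves like $g^\top PB_aPg-D$, whereas $G^*$ behaves like $g^\top B_wg$. Since $|a_i|\le w_i$, the reference variable is the more dispersed one. This alone does not order the two distributions, because $B$ is indefinite and the usual comparison of Gaussian measures of ellipsoids does not apply. Lemma D.1 shows that the shift $-D$ is large enough to order them asymptotically.

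## 3. Power with many covariates

The statistic is centred near $\theta-D$, and this difference governs its power. Let $\Phi$ be the standard normal distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

**Theorem 2.** *Let Assumptions 1 and 2 hold.*

*(i) If $\omega=o(\sigma)$ and $\theta+D=O(\sigma)$, then*
$$\mathbb P(\hat\alpha\le\alpha)=\Phi\Big(\frac{\theta-D}{\sigma}-z_{1-\alpha}\Big)+o(1).$$

*(ii) If $(\theta-D)/\{\sigma+\sqrt{(\omega+\kappa)\theta}\}\to\infty$, then $\mathbb P(\hat\alpha\le\alpha)\to1$.*

For bounded outcomes, $\omega+\kappa=O(1)$, $\sigma=O(\sqrt p)$ and $D=O(p)$. Part (ii) then gives consistency whenever $(\theta-D)/\sqrt p\to\infty$.

### 3.1 The detection boundary

In Gaussian regression, $p$ restrictions can be tested against a squared signal of order $\sqrt p$ (Baraud, 2002). The term $D$ can be of order $p$, so one may ask whether a better test or design avoids it. In the worst case, none does.

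By a *procedure* we mean a design together with a possibly randomized test. The design may be any rule that gives each unit one treatment. It may be sequential and may use the covariates and earlier outcomes.

Fix $\Delta\in(0,1]$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $\theta^*_\Delta$ be the infimum of the $\rho>0$ for which some procedure has both of the following properties, over all potential outcomes in $[0,1]$:

- it rejects with probability at most $\alpha$ whenever $\theta=0$;
- it rejects with probability at least $1-\beta$ whenever $\theta\ge\rho$ and $\max_i|\tau_i|\le\Delta$.

**Theorem 3.** *There is a constant $C$, depending only on $\alpha$ and $\beta$, such that for all $n\ge4$, all $H$ and all $\Delta\in(0,1]$,*
$$\Delta^2p-C\Delta^2\sqrt p\ \le\ \theta^*_\Delta\ \le\ \Delta^2p+C\sqrt p .$$
*The upper bound is attained under complete randomization with $n_1=\lfloor n/2\rfloor$. The test that attains it thresholds $T$ computed with both arm means replaced by $1/2$.*

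For $\Delta=1$ the boundary is $p\{1+O(p^{-1/2})\}$, whatever the covariates. If $p$ is proportional to $n$, no valid test can be guaranteed to detect an explained variance $\theta/n$ of constant size just below $p/n$.

The lower bound rests on the familiar fact that an experiment does not reveal the joint distribution of the two potential outcomes (Heckman, Smith and Clements, 1997). Effects of size $\Delta$ with random signs can be hidden completely, and by chance they have $\theta\approx\Delta^2p$.

## 4. Justification of assumptions

Let $h=\max_iH_{ii}$ and
$$\nu=\sum_iH_{ii}(1-H_{ii})=\sum_{i\neq j}H_{ij}^2 .$$

**Proposition 2.** *Suppose that $\nu>0$ and that, for some constant $c>0$,*
$$\sum_{i:\,w_i<c}H_{ii}(1-H_{ii})\le\nu/4 .$$
*Then $\sigma^2\ge c^4\nu$, and Assumption 2 holds whenever $h\max_iw_i^2=o(\sqrt\nu)$.*

The displayed condition asks that most units have a potential outcome away from its mean. It holds automatically for binary outcomes whose means stay away from $0$ and $1$. Given this condition and Assumption 1, each of the following suffices for Assumption 2.

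- The outcomes are bounded, and either $h\to0$ or $\nu\to\infty$. Some leverage scores may equal or approach one.
- The outcomes are bounded and the covariates indicate a growing number of sites, each with at least two units. In this case $\nu\ge p/2$.
- The quantity $\nu$ is of order $n$ and $\max_{i,z}|y_i(z)|=o(n^{1/4})$. The latter holds almost surely for outcomes drawn independently from a law with a finite fourth moment.

## 5. Conclusion

Randomization alone supports an omnibus test for systematic effect variation with any number of covariates. The cost of the unobserved joint distribution is the term $D$, and Theorem 3 shows that this cost is unavoidable in the worst case.

The test has limitations. For fixed $p$ and strongly prognostic covariates it can remain conservative under a constant effect, because the multipliers ignore the fixed arm sizes. One may reduce noise by subtracting any prespecified function of the covariates from the outcomes, but we have not treated adjustments fitted on the same data. Stratified designs also require further work.

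## Appendix A. Some useful lemmas

Assumptions 1 and 2 are in force in Appendices A–E, and $\lesssim$ hides constants depending only on $r_*$. Put
$$\xi=Z-r_1\mathbf 1,\qquad Q=\xi^\top B_u\xi,\qquad G=g^\top B_wg,\qquad G_P=g^\top PB_aPg .$$
The variance formula for simple random sampling gives $\mathbb E(b^\top\xi)^2\le\|b\|^2$ for every fixed vector $b$.

The variable $G$ has mean zero and variance $\sigma^2$. Let $F$ be its distribution function. A quadratic polynomial $f$ with $\mathbb Ef(g)^2\ge1$ satisfies $\mathbb P(|f(g)|\le\eta)\le C\sqrt\eta$ for an absolute constant $C$ (Carbery and Wright, 2001). Hence
$$\sup_x\mathbb P(|G-x|\le\eta\sigma)\le C\sqrt\eta\qquad(\eta>0).\tag{1}$$

Call a function $\phi$ *smooth* if it and its first three derivatives are bounded. Write $U\approx U'$ if, for every smooth $\phi$,
$$\sup_x\big|\mathbb E\phi\{(U-x)/\sigma\}-\mathbb E\phi\{(U'-x)/\sigma\}\big|\to0 .$$
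This holds when $U-U'=o_{\mathbb P}(\sigma)$. For each $\eta>0$, it implies $\mathbb P(U>x)\le\mathbb P(U'>x-\eta\sigma)+o(1)$ uniformly in $x$.

**Lemma A.1.** *The eigenvalues of $B_w$ lie in $[-\kappa,\omega]$. Moreover,*
$$\omega\le\sigma+\kappa,\qquad \sum_jH_{ij}^2w_j^2\le\omega H_{ii},\qquad \sum_iH_{ii}w_i^2\le p\omega,$$
$$\|B_we_i\|^2\le\kappa\omega,\qquad \sigma\le\sqrt2\,n\kappa .$$

*Proof.* The matrix $B_w$ is the positive semidefinite matrix $\operatorname{diag}(w)H\operatorname{diag}(w)$ minus a diagonal matrix with entries in $[0,\kappa]$. Together with $\|B_w\|_F=\sigma/\sqrt2$, this gives the eigenvalue claim and the first inequality.

The matrix $M=H\operatorname{diag}(w)^2H$ has norm $\omega$ and rank at most $p$. Therefore
$$\sum_jH_{ij}^2w_j^2=(He_i)^\top M(He_i)\le\omega H_{ii},\qquad \sum_iH_{ii}w_i^2=\operatorname{tr}M\le p\omega .$$
Multiplying the first of these by $w_i^2$ bounds $\|B_we_i\|^2$. The last inequality follows from $H_{ij}^2\le H_{ii}H_{jj}$. ∎

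**Lemma A.2.** *Let $n\ge4$ and let $x,x'\in\mathbb R^n$ have zero sum. For a uniform random permutation $\pi$, put $U_i=x_{\pi(i)}$ and $U'_i=x'_{\pi(i)}$. For every matrix $A$ with zero diagonal,*
$$\mathbb E(U^\top AU')^2\le C\,\|A\|_F^2\,\|x\|^2\|x'\|^2/n^2,$$
*where $C$ is an absolute constant.*

*Proof.* Normalize so that $\|x\|^2=\|x'\|^2=n$. We bound the moments $\mathbb E\,U_iU'_jU_kU'_l$ according to the number $d$ of distinct indices.

Suppose that some index occurs exactly once. Its factor may be replaced by the average over all positions outside the other $d-1$ indices. By the zero-sum condition, the moment then equals $-(n-d+1)^{-1}$ times a sum of $d-1$ moments, each with $d-1$ distinct indices.

For $d=1$, the moment is $\mathbb EU_1^2U_1'^2\le n$. For $d=2$ with an index occurring once, the rule above bounds the moment by $2$ in absolute value. The other moments with $d=2$ are $\mathbb EU_1^2U_2'^2\le n/(n-1)$ and $\mathbb EU_1U_1'U_2U_2'$, which obeys the same bound in absolute value by the Cauchy–Schwarz inequality. The rule then gives $O(n^{-1})$ for $d=3$ and $O(n^{-2})$ for $d=4$.

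Only $d\ge2$ occurs in the expansion of $(U^\top AU')^2$. By the Cauchy–Schwarz inequality, the sum of $|A_{ij}A_{kl}|$ over quadruples with $d$ distinct indices is $O(n^{d-2}\|A\|_F^2)$. Summing over $d=2,3,4$ proves the claim. ∎

In particular, $\mathbb E(\xi^\top A\xi)^2\lesssim\|A\|_F^2$ for every $A$ with zero diagonal, and so $Q=O_{\mathbb P}(\sigma)$.

The next lemma is a standard invariance principle (Rotar', 1979; Mossel, O'Donnell and Oleszkiewicz, 2010).

**Lemma A.3.** *Let $A$ be symmetric with zero diagonal. Let $U$ have independent centred entries with unit variances and fourth moments at most $L$. For every smooth $\phi$,*
$$|\mathbb E\phi(U^\top AU)-\mathbb E\phi(g^\top Ag)|\le C_L\|\phi'''\|_\infty\|A\|_F^2\max_i\|Ae_i\| .$$

*Proof.* Replace $U_i$ by $g_i$ one coordinate at a time. At step $i$, the form equals $R_i+2U_iL_i$ before the replacement and $R_i+2g_iL_i$ after it. The pair $(R_i,L_i)$ is independent of $(U_i,g_i)$. The variable $L_i$ is a linear form in the other coordinates, with $\mathbb EL_i^4\le(L+3)\|Ae_i\|^4$.

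In a Taylor expansion around $R_i$, the terms of order at most two have equal expectations. Step $i$ therefore costs at most $C_L\|\phi'''\|_\infty\|Ae_i\|^3$. Summing over $i$ gives the bound. ∎

## Appendix B. Decomposition of $T$

**Proposition B.1.** *We have*
$$T=\theta-D+Q+O_{\mathbb P}\big(\sqrt{(\omega+\kappa)\theta}+\sqrt{\kappa D}\big)+o_{\mathbb P}(\sigma).$$

*Proof.* Define
$$V_i=\frac{Z_iy_i(1)}{r_1}-\frac{(1-Z_i)y_i(0)}{r_0}=t_i+\xi_iu_i .$$
Then $|V_i|\lesssim w_i$ and $|u_i|\lesssim w_i$. With $c_z=\bar Y_z-\bar Y(z)$, we have $W=V+\delta$, where
$$\delta=b_0\mathbf 1+b_1\xi,\qquad b_0=c_0-c_1,\qquad b_1=-c_1/r_1-c_0/r_0 .$$
Since $\mathbb Ec_z^2\lesssim n^{-2}\sum_iw_i^2\le\kappa/p$,
$$|b_0|+|b_1|=O_{\mathbb P}\big(\sqrt{\kappa/p}\big).\tag{2}$$

*The main term.* Because $Ht=H\tau$, we have $t^\top Bt=\theta-D$. Thus
$$V^\top BV=\theta-D+2\sum_i\xi_iu_i(Bt)_i+Q.\tag{3}$$
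Now $(Bt)_i=(Ht)_i-H_{ii}t_i$, and
$$\sum_iw_i^2(Ht)_i^2\le\omega\theta,\qquad \sum_iw_i^2H_{ii}^2t_i^2\le\kappa D .$$
So the linear term in (3) is $O_{\mathbb P}(\sqrt{\omega\theta}+\sqrt{\kappa D})$.

*The cross term.* We have $(B\mathbf 1)_i=-H_{ii}$ and $\sum_iH_{ii}^2w_i^2\le\kappa p$. Therefore
$$\mathbf 1^\top BV=-\sum_iH_{ii}t_i-\sum_iH_{ii}u_i\xi_i=O_{\mathbb P}\big(\sqrt{pD}+\sqrt{p\kappa}\big).$$
Also $\|Bt\|\le\sqrt\theta+\sqrt{p\kappa}$, and $\|B\operatorname{diag}(u)\|_F^2\lesssim p\omega$ by Lemma A.1. Lemma A.2 then gives
$$\xi^\top BV=\xi^\top Bt+\xi^\top B\operatorname{diag}(u)\xi=O_{\mathbb P}\big(\sqrt\theta+\sqrt{p\kappa}+\sqrt{p\omega}\big).$$
Combining these bounds with (2),
$$\delta^\top BV=O_{\mathbb P}\big(\sqrt{\kappa D}+\sqrt{\kappa\theta}+\sqrt{\kappa\omega}+\kappa\big).$$

*The last term.* We have $|\mathbf 1^\top B\mathbf 1|=p$, $|\mathbf 1^\top B\xi|\le p$ and $\xi^\top B\xi=O_{\mathbb P}(\sqrt p)$. Hence $\delta^\top B\delta=O_{\mathbb P}(\kappa)$.

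Finally, $\sqrt{\kappa\omega}+\kappa=o(\sigma)$ by Lemma A.1 and Assumption 2. ∎

## Appendix C. Hájek's coupling

Order the units uniformly at random, and let $N\sim\mathrm{Binomial}(n,r_1)$ be independent of the order. Let $Z$ indicate the first $n_1$ units and $Z'$ the first $N$ units. Then $Z$ is completely randomized, and $Z'$ has independent Bernoulli$(r_1)$ entries. The two vectors differ in $|N-n_1|$ places, and $\mathbb E|N-n_1|\le\sqrt n$. By symmetry, $\mathbb P(Z_i\ne Z_i')\le n^{-1/2}$ for each $i$.

**Proposition C.1.** $Q\approx G_P$.

*Proof.* Put $A=PB_aP$ and $\varepsilon=(Z'-r_1\mathbf 1)/\sqrt{r_1r_0}$. Since $\xi=PZ$,
$$Q-\varepsilon^\top A\varepsilon=(PZ-PZ')^\top B_u(PZ+PZ').$$
Given $N$, the two vectors on the right arise from a common uniform permutation of two fixed zero-sum vectors. Their squared norms are at most $|N-n_1|$ and $n$. By Lemma A.2, the second moment of the right side is $\lesssim\sigma^2/\sqrt n$. Hence $Q\approx\varepsilon^\top A\varepsilon$.

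Next,
$$A_{ii}=-\frac{2(B_a\mathbf 1)_i}{n}+\frac{\mathbf 1^\top B_a\mathbf 1}{n^2},$$
so $\sum_iA_{ii}^2\lesssim\sigma^2/n$. The diagonal parts of $\varepsilon^\top A\varepsilon$ and $g^\top Ag$ therefore both equal $\operatorname{tr}A+o_{\mathbb P}(\sigma)$.

The off-diagonal part of $A$ has Frobenius norm at most $\sigma$. Its columns have norm at most
$$\|B_ae_i\|+\|B_a\mathbf 1\|/n\le\sqrt{\kappa\omega}+\sigma/\sqrt n=o(\sigma).$$
Lemma A.3, applied to this part divided by $\sigma$, gives $\varepsilon^\top A\varepsilon\approx G_P$. ∎

**Proposition C.2.** *We have $\sup_x|\mathbb P(G^*\le x\mid Z)-F(x)|=o_{\mathbb P}(1)$. Consequently, $\hat\alpha=1-F(T)+o_{\mathbb P}(1)$.*

*Proof.* Let $V'$ be $V$ computed from $Z'$. By (2) and Lemma A.1,
$$\|B_W-B_V\|_F\le2\max_i|\delta_i|\,\|B\operatorname{diag}(V)\|_F+\max_i\delta_i^2\,\|B\|_F=O_{\mathbb P}(\sqrt{\kappa\omega}+\kappa).$$
The $(i,j)$ entry of $B_V-B_{V'}$ vanishes unless $Z$ and $Z'$ differ at $i$ or $j$. Its square is always $\lesssim H_{ij}^2w_i^2w_j^2$. Hence $\mathbb E\|B_V-B_{V'}\|_F^2\lesssim\sigma^2/\sqrt n$.

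For symmetric $A$ with zero diagonal, $\mathbb E(g^\top Ag)^2=2\|A\|_F^2$. So we may replace $G^*$ by $g^\top B_{V'}g$ in conditional expectations of smooth functions, with error $o_{\mathbb P}(1)$.

Fix a smooth $\phi$ and a deterministic sequence $x=x_n$. Put
$$\Psi=\mathbb E\big[\phi\{(g^\top B_{V'}g-x)/\sigma\}\mid Z'\big].$$
Units with $w_i=0$ do not enter. For the other units, the variables $V_i'g_i/w_i$ are independent and centred, with unit variances and fourth moments at most $3/r_*$. Lemmas A.1 and A.3 give
$$\mathbb E\Psi-\mathbb E\phi\{(G-x)/\sigma\}=O(\sqrt{\kappa\omega}/\sigma)=o(1).$$

To bound the variance of $\Psi$, note that the quadratic form is linear in $g_i$ and that $\mathbb Eg_i=0$. A second-order Taylor expansion shows that setting $V_i'$ to zero changes $\Psi$ by at most
$$\frac{2\|\phi''\|_\infty}{\sigma^2}\,V_i'^2\sum_{j\ne i}H_{ij}^2V_j'^2\ \lesssim\ \|\phi''\|_\infty\frac{\|B_we_i\|^2}{\sigma^2}.$$
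The Efron–Stein inequality now yields
$$\operatorname{var}\Psi=O\Big(\sigma^{-4}\sum_i\|B_we_i\|^4\Big)=O(\kappa\omega/\sigma^2)=o(1).$$

Approximating indicators by smooth functions and using (1), we obtain $\mathbb P(G^*\le x_n\mid Z)-F(x_n)=o_{\mathbb P}(1)$ for every deterministic sequence $x_n$. Apply this at the quantiles $F^{-1}(j/J)$ for $0<j<J$. Monotonicity bounds the uniform distance by $1/J+o_{\mathbb P}(1)$, and $J$ is arbitrary. The last assertion follows because $F$ is continuous. ∎

## Appendix D. Comparison of Gaussian quadratic forms

Let $\mu_k$ and $\lambda_k$ be the eigenvalues of $B_w$ and $B_a$, in decreasing order. Both sequences sum to zero.

We have $B_a=RB_wR$ for a diagonal matrix $R$ with entries in $[-1,1]$. Ostrowski's theorem states that the $k$th eigenvalue of $RAR$ is the $k$th eigenvalue of the symmetric matrix $A$ times a factor in $[0,\|R\|_2^2]$ (Horn and Johnson, 2013, Section 4.5). Hence
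$$|\lambda_k|\le|\mu_k|\le\sigma,\qquad(\mu_k-\lambda_k)^2\le\mu_k^2-\lambda_k^2.\tag{4}$$

Let $\zeta_1,\dots,\zeta_n$ be independent $\chi_1^2$ variables. We realize $G$ as $\sum_k\mu_k\zeta_k$. We also put $G_a=\sum_k\lambda_k\zeta_k$, which has the law of $g^\top B_ag$.

**Lemma D.1.** *If $D=O(\sigma)$, then $G_P$ and $G$ can be coupled so that*
$$G_P-D\le G+o_{\mathbb P}(\sigma).$$

*Proof.* Let $x_k$ and $x_k'$ be the decreasingly ordered eigenvalues of $\operatorname{diag}(w)H\operatorname{diag}(w)$ and $\operatorname{diag}(a)H\operatorname{diag}(a)$. They are also the eigenvalues of $H\operatorname{diag}(w)^2H$ and $H\operatorname{diag}(a)^2H$. The difference of the last two matrices is positive semidefinite with trace $D$. Weyl's inequalities give
$$0\le x_k'\le x_k,\qquad\sum_k(x_k-x_k')=D,\tag{5}$$
$$\mu_k\le x_k\le\mu_k+\kappa,\qquad\lambda_k\le x_k'\le\lambda_k+\kappa.\tag{6}$$

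*Step 1: removing $P$.* Let $\lambda_1'\ge\dots\ge\lambda_{n-1}'$ be the eigenvalues of the compression of $B_a$ to $\mathbf 1^\perp$. Realize $G_P$ as $\sum_{k<n}\lambda_k'\zeta_k$. Cauchy's interlacing theorem gives $\lambda_k'\le\lambda_k$, and (5)–(6) give $\lambda_n\ge-\kappa$. Thus
$$G_P\le G_a+\kappa\zeta_n .$$

*Step 2: the leading eigenvalues.* Put $K=\lceil\sqrt{\sigma/\kappa}\,\rceil$. Then $K\to\infty$ and $K\kappa=o(\sigma)$. By Lemma A.1, $K<n$ for large $n$. Since both spectra sum to zero,
$$G_a-G=\sum_{k\le K}(\lambda_k-\mu_k)\zeta_k+\sum_{k\le K}(\mu_k-\lambda_k)+\sum_{k>K}(\lambda_k-\mu_k)(\zeta_k-1).$$
By (5)–(6), $\lambda_k-\mu_k\le\kappa$. So the first sum is at most $\kappa\sum_{k\le K}\zeta_k=o_{\mathbb P}(\sigma)$. The second sum is at most
$$\sum_{k\le K}(x_k-x_k'+\kappa)\le D+K\kappa=D+o(\sigma).$$

*Step 3: the remaining eigenvalues.* The third sum is centred. By (4), its variance is at most $2\sum_{k>K}(\mu_k^2-\lambda_k^2)$. Comparing Frobenius norms,
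$$\sum_k(\mu_k^2-\lambda_k^2)=\sum_k(x_k^2-x_k'^2)-\sum_iH_{ii}^2(w_i^4-a_i^4)\le\sum_k(x_k^2-x_k'^2).$$
By (4) and (6), both $|x_k^2-\mu_k^2|$ and $|x_k'^2-\lambda_k^2|$ are at most $\kappa(2\sigma+\kappa)$. Subtracting the terms with $k\le K$ and using (5), we get
$$\sum_{k>K}(\mu_k^2-\lambda_k^2)\le\sum_{k>K}(x_k^2-x_k'^2)+2K\kappa(2\sigma+\kappa)\le2x_{K+1}D+2K\kappa(2\sigma+\kappa).$$
Since $\sum_k\mu_k^2\le\sigma^2$, we have $x_{K+1}\le\sigma/\sqrt K+\kappa=o(\sigma)$. As $D=O(\sigma)$, the right side of the last display is $o(\sigma^2)$. The third sum is therefore $o_{\mathbb P}(\sigma)$, and the three steps prove the lemma. ∎

**Lemma D.2.** *If $\omega D=o(\sigma^2)$ and $\|B_a\mathbf 1\|=o(\sigma\sqrt n)$, then $G_P\approx G$.*

*Proof.* With $\bar g=n^{-1}\sum_ig_i$,
$$g^\top PB_aPg-g^\top B_ag=-2\bar g\,\mathbf 1^\top B_ag+\bar g^2\,\mathbf 1^\top B_a\mathbf 1=O_{\mathbb P}\big(\|B_a\mathbf 1\|/\sqrt n\big).$$
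So $G_P\approx G_a$. Next, $w_i^2w_j^2-a_i^2a_j^2\le t_i^2w_j^2+w_i^2t_j^2$. By (4) and Lemma A.1,
$$\mathbb E(G-G_a)^2\le2\big(\|B_w\|_F^2-\|B_a\|_F^2\big)\le4\sum_it_i^2\sum_jH_{ij}^2w_j^2\le4\omega D=o(\sigma^2).\qquad∎$$

## Appendix E. Validity and power

*Proof of Theorem 1.* By passing to subsequences, it suffices to treat the two cases $D/\sigma\to\infty$ and $D=O(\sigma)$.

Suppose that $D/\sigma\to\infty$. Proposition B.1 with $\theta=0$ gives $T=-D+O_{\mathbb P}(\sigma+\sqrt{\kappa D})$, so $T/\sigma\to-\infty$ in probability. Chebyshev's inequality for $G$ gives $F(T)\to0$ in probability. By Proposition C.2, the rejection probability tends to zero.

Suppose that $D=O(\sigma)$. Propositions B.1 and C.1 give $T\approx G_P-D$. For each $\eta>0$, Lemma D.1 and (1) then show that, uniformly in $x$,
$$\mathbb P(T>x)\le\mathbb P(G>x-2\eta\sigma)+o(1)\le1-F(x)+C\sqrt{2\eta}+o(1).$$
Thus $\mathbb P(T>x)\le1-F(x)+o(1)$ uniformly in $x$. For small $\eta>0$, choose $x$ with $F(x)=1-\alpha-\eta$. By Proposition C.2,
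$$\mathbb P(\hat\alpha\le\alpha)\le\mathbb P(T>x)+o(1)\le\alpha+\eta+o(1).$$
This proves the first assertion.

Under the additional conditions, $\omega D=o(\sigma^2)$ by Lemma A.1. Lemma D.2 then gives $T\approx G$. By (1), $F(T)$ is asymptotically uniform on $[0,1]$, and Proposition C.2 gives the second assertion. ∎

*Proof of Theorem 2.* (i) The remainder in Proposition B.1 is $o_{\mathbb P}(\sigma)$. Also $\omega D=o(\sigma^2)$, and
$$\|B_a\mathbf 1\|/\sqrt n\le\|B_w\|_2\le\max(\omega,\kappa)=o(\sigma).$$
Proposition C.1 and Lemma D.2 give $T\approx\theta-D+G$. Since $\max_k|\mu_k|=o(\sigma)$, Lyapunov's theorem shows that $G/\sigma$ is asymptotically standard normal. The formula follows from Proposition C.2.

(ii) For large $n$ we have $D\le\theta$. Proposition B.1 then gives $T=(\theta-D)\{1+o_{\mathbb P}(1)\}$. Hence $T/\sigma\to\infty$ and $\hat\alpha\to0$ in probability. ∎

## Appendix F. The detection boundary

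*Proof of Theorem 3.* *Lower bound.* Let $s_1,\dots,s_n$ be independent uniform signs, and consider two random populations. In both, $Y_i(1)=(1+\Delta s_i)/2$. In the first, $Y_i(0)=Y_i(1)$. In the second, $Y_i(0)=(1-\Delta s_i)/2$.

In either population, the outcome of a newly assigned unit is uniform on $\{(1\pm\Delta)/2\}$ and independent of the past, whichever arm it receives. For every design, the observed data therefore have the same law in both. The first population always has $\theta=0$. So a procedure of level $\alpha$ has average rejection probability at most $\alpha$ in the second.

In the second population, $|\tau_i|=\Delta$ and $\theta=\Delta^2s^\top Hs$. The variable $s^\top Hs$ has mean $p$ and variance $2\nu\le2p$. By Chebyshev's inequality, $\theta\ge\Delta^2(p-c\sqrt p)$ with probability at least $1-2/c^2$. Power at least $1-\beta$ against all such populations would imply
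$$(1-\beta)(1-2/c^2)\le\alpha .$$
This fails once $c$ exceeds a constant depending only on $\alpha$ and $\beta$.

*Upper bound.* Take $n_1=\lfloor n/2\rfloor$. Redefine $y_i(z)=Y_i(z)-1/2$, and form $u$ and $V$ from these values. Then $V_i=\tau_i+\xi_iu_i$, and $|u_i|$ is bounded by an absolute constant. Put
$$T_0=V^\top BV,\qquad D_0=\sum_iH_{ii}\tau_i^2 .$$
Identity (3) holds with $t=\tau$ and $D=D_0$. Since $\|B\tau\|^2\le2\theta+2p$ and $\|B\|_F^2\le p$, Lemma A.2 gives
$$\mathbb E(T_0-\theta+D_0)^2\le C_0(\theta+p)$$
for an absolute constant $C_0$.

Reject when $T_0>q$, where $q=\sqrt{C_0p/\alpha}$. If $\theta=0$, then $D_0\ge0$ and Chebyshev's inequality bound the rejection probability by $\alpha$.

Now suppose that $\max_i|\tau_i|\le\Delta$ and $\theta=\Delta^2p+q+x$ with $x>0$. Then $D_0\le\Delta^2p$, and
$$\mathbb P(T_0\le q)\le C_0(x+q+2p)/x^2 .$$
This is at most $\beta$ for all $x\ge C'\sqrt p$, where $C'$ depends only on $\alpha$ and $\beta$. ∎

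## Appendix G. Proofs of the two propositions

*Proof of Proposition 1.* Take an odd number $K$ of sites with two units each, so that $n=2K$, and let $n_1=\lfloor n/3\rfloor$. The covariates are the site indicators, so $p=K-1$. Both potential outcomes of both units in site $k$ equal $s_k\in\{-1,1\}$, where $\sum_ks_k=1$.

Put $U_i=Z_iY_i/r_1-(1-Z_i)Y_i/r_0$. Let $b_k$ and $d_k$ be the sums of $U_i$ and $U_i^2$ over site $k$. The Wald statistic does not depend on the parametrization, so we may take $X_i$ to be the vector of all $K$ site indicators.

The estimator of the site effects is then $b/2$, and its covariance estimator is $\hat\Sigma/4$. Here
$$\hat\Sigma=n^2\big(\hat S_1/n_1+\hat S_0/n_0\big),$$
and $\hat S_z$ is the sample covariance matrix of the vectors $Y_iX_i$ in arm $z$. Dropping the centring in $\hat S_z$ shows that $\hat\Sigma\preceq\gamma\operatorname{diag}(d)$, where $\gamma=\max_zn_z/(n_z-1)\to1$.

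With probability tending to one, some site has a unit in each arm. On that event, $v^\top\hat\Sigma v=0$ forces $v$ to be a multiple of $s$. Since $\sum_ks_k\neq0$, the matrix $\hat\Sigma$ is positive definite on $\mathbf 1^\perp$. The Wald statistic for equality of the site effects is then
$$\max_{v\perp\mathbf 1}\big(2v^\top b-v^\top\hat\Sigma v\big)\ \ge\ \frac1\gamma\left\{\sum_k\frac{b_k^2}{d_k}-\frac{(\sum_kb_k/d_k)^2}{\sum_k1/d_k}\right\}.$$

Among the sites of either sign, the proportions with two, one and no treated units converge in probability to $1/9$, $4/9$ and $4/9$. This is the law of large numbers for the independent assignment $Z'$ of Appendix C, which differs from $Z$ in $O_{\mathbb P}(\sqrt n)$ sites. The corresponding values of $b_k^2/d_k$ tend to $2$, $1/5$ and $2$. Hence $K^{-1}\sum_kb_k^2/d_k\to6/5$ in probability.

For a given number of treated units, $b_k$ is odd in $s_k$ and $d_k$ does not depend on $s_k$. So $K^{-1}\sum_kb_k/d_k\to0$ in probability, while $K^{-1}\sum_k1/d_k$ stays bounded away from zero. The Wald statistic is therefore at least $\{6/5-o_{\mathbb P}(1)\}K$. The critical value of $\chi^2_{K-1}$ is $\{1+o(1)\}K$, which proves the claim. ∎

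*Proof of Proposition 2.* Since $\sum_{j\ne i}H_{ij}^2=H_{ii}(1-H_{ii})$, the ordered pairs $i\ne j$ with $\min(w_i,w_j)<c$ contribute at most $\nu/2$ to $\sum_{i\ne j}H_{ij}^2$. The remaining pairs give $\sigma^2\ge c^4\nu$. Since $p/n\le h$, we also have $\kappa\le h\max_iw_i^2$. The two bounds prove the proposition. ∎
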